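# Nominals, inverse roles and concrete domains: the decidability frontier is monadic dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demri and Gu ask whether $\mathcal{ALCOI}(D)$, the description logic with nominals, inverse roles and a concrete domain $D$, is decidable. We answer this for every homogeneous structure in a finite relational signature, and hence for every ω-admissible domain. The logic is decidable if and only if $D$ is monadically dependent. In particular, it is decidable over $(\mathbb Q,<)$ and undecidable over Allen's interval algebra and RCC8. With one functional role added, it is undecidable over every infinite domain with equality.

The proof rests on a structure theorem. The finite substructures of a monadically dependent finitely homogeneous structure have bounded clique-width and are well-quasi-ordered, even with labels. For finite signatures, this proves the two structural implications of a conjecture of Braunfeld and Laskowski.

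## 1. Introduction

### Previous results

Concrete domains let an ontology compare the data values of related individuals. Lutz and Miličić [14] proved that $\mathcal{ALC}(D)$ is decidable when $D$ is ω-admissible, and Baader and Rydval [2] connected this condition with homogeneous structures. When constraint satisfaction over $D$ is in ExpTime, ExpTime bounds are known for:

- $\mathcal{ALC}(D)$ [3];
- its extensions with nominals and counting or functionality [1, 6];
- its extension with inverse roles but without nominals [6].

Over the rationals, inverse roles can also be combined with counting [13].

These results stop short of nominals together with inverse roles, although both belong to OWL. Demri and Gu [6] leave the decidability of $\mathcal{ALCOI}(D)$ open, even for $(\mathbb Q,<)$. The obstacle is that a named individual can have infinitely many neighbours, and one universal restriction then relates all their values.

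### New results

A structure is *finitely homogeneous* if it is countably infinite, has a finite relational signature containing equality, and every isomorphism between its finite substructures extends to an automorphism. It is *monadically dependent* (monadically NIP) if no expansion by unary predicates has the independence property.

**Theorem 1.** Let $D$ be finitely homogeneous. Consistency of $\mathcal{ALCOI}(D)$ ontologies is decidable if and only if $D$ is monadically dependent.

A *coloured substructure* of $D$ is a substructure with finitely many added unary predicates. We say that $D$ *defines a ray* if, in some coloured substructure, an existential formula defines exactly a relation $\{(e_n,e_{n+1}):n\in\mathbb N\}$ with the $e_n$ distinct.

Structures whose elements carry labels from a quasi-order are compared by embeddings that weakly increase labels. We write *wqo* for well-quasi-order.

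**Theorem 2.** For finitely homogeneous $D$, the following are equivalent.

1. $D$ is monadically dependent.
2. For every wqo $\Lambda$, the $\Lambda$-labelled finite substructures of $D$ form a wqo.
3. The same holds for every finite antichain $\Lambda$.
4. $D$ does not define a ray.

If these hold, then $D$ has bounded clique-width, in the sense of Proposition 8. It has at most $c^n$ substructures of size $n$ up to isomorphism, for some constant $c$. Its finite substructures are characterised by finitely many forbidden substructures.

**Theorem 3.** For every infinite concrete domain $D$ with equality, consistency for $\mathcal{ALCOI}(D)$ with one functional role is undecidable. One nominal suffices, and the only constraints needed are equalities and disequalities between a value of an individual and a value of that individual or of a neighbour.

Thus OWL DL cannot be decidably extended even with equality tests between neighbours.

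Theorem 2 is of independent interest. Extending a question of Macpherson, Braunfeld and Laskowski [4, Conjecture 1] conjectured that three properties of a homogeneous ω-categorical structure are equivalent: monadic dependence, at most exponential growth, and wqo of the finite substructures. They proved that the second implies the first. For finite signatures, Theorem 2 shows that the first implies the other two. It also shows that wqo with finitely many labels implies the first. A four-label version of that implication was claimed in [4] and withdrawn in [5].

For graphs, Duron, Mählmann and Toruńczyk [9] proved that hereditary labelled-wqo classes have bounded clique-width. Dumas and Lopez [8] proved that a hereditary class of bounded clique-width is labelled-wqo unless it existentially transduces all paths. Theorem 2 derives both bounded width and wqo from monadic dependence and homogeneity, in every arity.

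We obtain no complexity bound in Theorem 1, and we do not prove that *unlabelled* wqo implies monadic dependence.

### Ideas taken from elsewhere

Section 4 excludes large well-linked sets, as in [16, 9]. The stretching of terms in Section 5 adapts the treatment of boughs in [8]. Lemma 12 follows the proof of Friedman's gap theorem [21], which uses Nash-Williams' minimal bad sequences [15]. The use of wqo to control forbidden substructures and existential types goes back to Pouzet; see [17].

## 2. Preliminaries

### The logic

We use the syntax of [6]. A *role* $R$ is a role name or its inverse. A *feature* $f$ denotes a partial function from individuals to $D$. A *path* is $f$ or $Rf$. At an individual, it denotes the set of $f$-values of that individual, or of its $R$-neighbours, respectively.

Concepts are built from concept names and nominals $\{a\}$ by Boolean operations, $\exists R.C$, $\forall R.C$, and the *CD-restrictions*
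$$\exists x_1{:}p_1,\dots,x_k{:}p_k.\,\Theta\qquad\text{and}\qquad\forall x_1{:}p_1,\dots,x_k{:}p_k.\,\Theta .$$
Here $x_i$ ranges over the values of the path $p_i$, and $\Theta$ is a quantifier-free formula over $D$. An ontology is a finite set of inclusions $C\sqsubseteq C'$. Assertions can be expressed by nominals.

Theorem 1 covers every infinite domain that is ω-admissible, or that has a finite signature and satisfies conditions (C1) and (C4) of [6]. Indeed, the amalgamation property, applied to complete diagrams, shows that the finite substructures of such a domain have a Fraïssé limit. By ω-compactness or the completion property, the domain and the limit have the same countable substructures. Consistent ontologies have countable models, so the two consistency problems coincide.

### Model theory

Except in the proof of Theorem 3, $D$ is finitely homogeneous, and $r\ge2$ bounds the arities of its relations. We use the following standard facts [11].

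- $D$ eliminates quantifiers. There are finitely many types of $n$-tuples over a finite set, and the type of a tuple is determined by the types of the $r$-tuples formed from its entries.
- A countable structure embeds in $D$ if all its finite substructures do. So countable configurations obtained by compactness can be placed in $D$.

A sequence is *indiscernible over $P$* if its increasing subsequences of equal length have the same type over $P$. In a dependent theory, no formula with parameters changes its truth value infinitely often along an indiscernible sequence [20].

**Fact 4** (Shelah [19]; Braunfeld and Laskowski [4, Theorem 1.1 and §3], as corrected in [5]). If $D$ is monadically dependent, the following hold in its elementary extensions.

- **(a)** (dp-minimality.) If two infinite sequences are each indiscernible over the other, and $c$ is an element, then one of them is indiscernible over $c$.
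- **(b)** (Endless indiscernible triviality.) If a sequence indexed by an order without endpoints is indiscernible over each element of a set $Y$, then it is indiscernible over $Y$.
- **(c)** (F.s. dichotomy.) If $Y\supseteq D$ and $\mathrm{tp}(\bar a/Y)$ is finitely satisfiable in $D$, then for each element $c$, so is $\mathrm{tp}(\bar ac/Y)$ or $\mathrm{tp}(\bar a/Yc)$.

If $D$ is not monadically dependent, the following holds.

- **(d)** (Pre-coding.) There are tuples $d_i$ for $i\in\mathbb Q$, elements $c_{ij}$ for $i<j$, and a formula $\varphi$ with parameters, such that whenever $i'<i<j<j'$,
$$\varphi(d_i,d_j,c_{ij}),\qquad\neg\varphi(d_{i'},d_j,c_{ij}),\qquad\neg\varphi(d_i,d_{j'},c_{ij}).$$

### Splittings

Let $(w_t)$, indexed by $\mathbb N$ or $\mathbb Q$, be a sequence of tuples with finite coordinate set $K$, indiscernible over a finite set $P$. An ordered partition $K_1|\cdots|K_m$ of $K$ *splits* the sequence if
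$$(w_{mt+1}{\restriction}K_1,\ \dots,\ w_{mt+m}{\restriction}K_m)_{t\in\mathbb N}$$
has the same type over $P$ as $(w_t)_{t\in\mathbb N}$. In words, the parts of each tuple can be pulled apart without changing the type.

It suffices to compare the first $r$ terms of the two sequences. So the notion also applies to sufficiently long finite indiscernible sequences.

## 3. Monadic independence yields a ray

**Lemma 5.** Let $(w_t)_{t\in\mathbb Q}$ be indiscernible over a finite set $P$, with all entries distinct and outside $P$. Let $K_1|\cdots|K_m$ be a splitting with $m$ maximal, and let $k,k'$ lie in the same part. For some dense $T\subseteq\mathbb Q$, the relation $\{(w_t(k),w_t(k')):t\in T\}$ is existentially definable in a coloured substructure.

*Proof.* Partition $\mathbb Q$ into dense sets $T_1,\dots,T_m$. For $t\in T_b$, call $w_t{\restriction}K_b$ the *cluster* of *kind* $b$ at *position* $t$. Let $S$ be the union of $P$ and all clusters. Give $w_t(l)$ the colour $l$, and give each element of $P$ its own colour. The type over $P$ of a tuple from $S\setminus P$ depends only on its colours and the order type of its positions.

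Embeddings in this proof preserve colours. An embedding $S\to S$ *breaks* a cluster if it does not map it into a single cluster. An unbroken cluster is mapped onto a cluster of the same kind.

*Step 1: the number of clusters broken by an embedding is bounded.* Suppose $f$ breaks $N$ clusters, with $N$ large. By density, extend each of them to a $K$-tuple made of clusters of kinds $1,\dots,m$ at increasing positions, with different tuples in disjoint intervals. By the splitting, these tuples have the same type over $P$ as $w_1,\dots,w_N$. So do their images $w'_1,\dots,w'_N$ under $f$.

Let $g_l(t)$ be the position of $w'_t(l)$. By Ramsey's theorem, pass to a long subsequence on which the order type of $(g(t),g(t'))$ is the same for all $t<t'$. Since $f$ is injective, each $g_l$ is strictly monotone.

Partition $K$ according to equality of the $g_l(t)$. This properly refines the given partition. List first the parts with increasing $g_l$, by increasing position. Then list the parts with decreasing $g_l$, by decreasing position. If the part of $l$ precedes that of $l'$, and $t<t'$, then
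$$g_l(t)<g_{l'}(t)\iff g_l(t)<g_{l'}(t').$$
This is immediate if both functions increase or both decrease. Otherwise $g_l$ increases and $g_{l'}$ decreases, and either $g_l(t)>g_{l'}(t)>g_{l'}(t')$, or $g_l(t)<g_l(t')<g_{l'}(t')<g_{l'}(t)$.

So pulling these parts apart preserves the order type of all positions. This gives a splitting with more than $m$ parts, a contradiction.

*Step 2: no cluster is broken.* Let $f$ break as many clusters as possible, and suppose it breaks $C$. Choose an unbroken cluster $C'$ of the same kind. The images of the broken clusters meet a finite set $\mathcal F$ of clusters, and $f(C')\notin\mathcal F$.

By density, some order automorphism of $(\mathbb Q,T_1,\dots,T_m)$ induces an automorphism $\sigma$ of $S$ that sends $f(C')$ to $C$ and the members of $\mathcal F$ to clusters not broken by $f$. Since $f$ sends distinct unbroken clusters to distinct clusters, $f\sigma f$ breaks every cluster that $f$ breaks. It also breaks $C'$, a contradiction.

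*Step 3: definability.* Let $k,k'\in K_b$, and fix elements $x,x'$ of colours $k,k'$ in one cluster. We claim there is a finite $F\supseteq P\cup\{x,x'\}$ such that every embedding $F\to S$ keeps $x$ and $x'$ in one cluster.

Otherwise König's lemma gives a total preorder on $S\setminus P$, each finite restriction of which is the order of positions under an embedding that separates $x$ from $x'$. By density, this preorder is realised by an embedding $S\to S$. That contradicts Step 2.

Take the formula saying that some embedding of $F$ sends $(x,x')$ to the given pair. It defines the required relation with $T=T_b$, because the automorphisms of $S$ act transitively on the clusters of kind $b$. ∎

**Proposition 6.** If $D$ is not monadically dependent, then it defines a ray.

*Proof.* Take the configuration of Fact 4(d), with $\varphi$ over a finite set $P$. By Ramsey's theorem and compactness, assume that the type over $P$ of any finite part of it depends only on the order type of the indices involved. Move constant coordinates of the $d_i$ into $P$, and delete repeated coordinates.

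All entries are now distinct and outside $P$. This is clear for the $d_i$. Any coincidence involving $c_{ij}$ would let us move one of $i,j$ slightly without changing $c_{ij}$, contrary to (d).

Fix a large $n$, and embed $\mathbb Q\times\{1,\dots,n\}$, ordered lexicographically, in the index set. Write $d_{t,i}$ and $c_{t,ij}$ for the members with indices $(t,i)$ and $(t,i),(t,j)$. Let $w_t$ list all their entries for a given $t$. Then $(w_t)_{t\in\mathbb Q}$ is indiscernible over $P$. Take a splitting with the greatest number of parts.

Let $g_i(s)$ be the number of the part containing the $s$-th coordinate of $d_{t,i}$. By Ramsey's theorem, there are four values of $i$, renamed $1<2<3<4$, such that $(g_i,g_j)$ has the same order type for all $i<j$ among them. The required $n$ depends only on the length of the tuples $d_i$. Let $h$ be the number of the part containing $c_{t,23}$.

*Claim: $g_1$ and $g_2$ share a value.* Suppose not. For any $s,s'$, the four comparisons of $g_1(s),g_2(s)$ with $g_3(s'),g_4(s')$ are then strict and agree. So $h$ cannot lie both weakly between $g_1(s)$ and $g_2(s)$, and weakly between $g_3(s')$ and $g_4(s')$.

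Suppose first that $h$ lies weakly between $g_1(s)$ and $g_2(s)$ for no $s$. Then $(g_1,g_3,h)$ and $(g_2,g_3,h)$ have the same order type, and neither $g_1$ nor $g_2$ shares a value with $(g_3,h)$. Consider the tuples
$$(d_{0,1},d_{0,3},c_{0,23})\qquad\text{and}\qquad(d_{0,2},d_{0,3},c_{0,23}).$$
By the splitting, neither changes its type over $P$ if we take each entry of part $b$ from $w_b$ instead of $w_0$. After this replacement, their indices have the same order type. So the two tuples have the same type over $P$, contrary to (d).

In the other case, the same argument gives $(d_{0,2},d_{0,3},c_{0,23})$ and $(d_{0,2},d_{0,4},c_{0,23})$ the same type, again contrary to (d). This proves the claim.

Thus $g_1(s')=g_2(s)$ for some $s',s$, and hence $g_2(s)=g_3(s)$. By Lemma 5, an existential formula $\theta$ defines the matching $\{(d_{t,2}(s),d_{t,3}(s)):t\in T\}$ in a coloured substructure $S$. Choose $t_0<t_1<\cdots$ in $T$, and let $(e_{2i},e_{2i+1})$ be the pair at $t_i$.

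The sequence $(e_i)$ is indiscernible. So $e_i\mapsto e_{i+1}$ extends to an automorphism $\sigma$ of an elementary extension of $D$. The countable set $S\cup\sigma S$ embeds in $D$. Give it the colours of $S$, a fresh copy of these colours on $\sigma S$, and colours for the even and the odd $e_i$. Use $\theta$ at the even $e_i$ and its copy on $\sigma S$ at the odd $e_i$. This defines a ray. ∎

## 4. Monadic dependence yields bounded width

In Sections 4–6, $D$ is monadically dependent.

**Lemma 7.** There is $k$ with the following property. For every $m$ there is $n$ such that each $W\subseteq D$ of size $n$ admits a set $Z\subseteq D$ satisfying:

- $|W\cap Z|\ge m$ and $|W\setminus Z|\ge m$;
- the $r$-tuples from $Z$ realise at most $k$ types over $D\setminus Z$.

*Proof.* Let $(a_i)_{i\in\mathbb Q}$ be an indiscernible sequence of distinct elements of $D$. Put $I=(a_i)_{i<0}$ and
$$Z=\{c\in D: I\text{ is not indiscernible over }c\},\qquad Y=D\setminus Z.$$
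Then $a_i\in Z$ exactly when $i<0$. By Fact 4(b), $I$ is indiscernible over $Y$.

Suppose that $Z^r$ realises infinitely many types over $Y$. We can then choose $\bar c_j\in Z^r$ and $\bar b_j\in Y^r$, for $j\in\mathbb N$, with
$$\mathrm{tp}(\bar c_j\bar b_j)\ne\mathrm{tp}(\bar c_l\bar b_j)\quad\text{for all }j<l.\tag{1}$$
To do so, start with infinitely many tuples of distinct types over $Y$. Choose $\bar b_j$ distinguishing two of them. Keep an infinite class with one type over $\bar b_j$, take $\bar c_j$ outside that class, and repeat.

For each $j$, some increasing tuple of $2r^2$ terms of $I$ witnesses that $I$ is indiscernible over no entry of $\bar c_j$. All such increasing tuples have the same type over $Y$. So we may move each $\bar c_j$ by an automorphism over $Y$, in an elementary extension, and assume that one tuple works for all $j$. This preserves (1).

By Ramsey's theorem and compactness, we obtain a sequence $(\bar c_j\bar b_j)_{j\in\mathbb Q}$ such that:

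- it is indiscernible over $I$ and satisfies (1);
- $I$ is indiscernible over $J=(\bar b_j)_{j\in\mathbb Q}$;
- $I$ is indiscernible over no entry of $\bar c_0$.

By (1), $\mathrm{tp}(\bar c_0\bar b_0)=\mathrm{tp}(\bar c_{-1}\bar b_{-1})\neq\mathrm{tp}(\bar c_0\bar b_{-1})$. So $J$ is not indiscernible over $\bar c_0$. By Fact 4(b), it is not indiscernible over some entry of $\bar c_0$. This contradicts Fact 4(a). Hence $Z^r$ realises finitely many types over $Y$.

The type of an indiscernible sequence of distinct elements is determined by its first $r$ terms, so there are finitely many possibilities. Each possibility that occurs with arbitrarily great length also occurs with index set $\mathbb Q$. Fix one such sequence for each, together with its set $Z$. Let $k$ be the largest of the resulting numbers of types.

By Ramsey's theorem, a large enough $W$ contains an indiscernible sequence of length $2m$ of one of these kinds. An automorphism of $D$ sends it to $a_{-m},\dots,a_{m-1}$. The preimage of $Z$ is the required set. ∎

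### Terms

A *term* is a rooted tree, possibly infinite, with at most two ordered children per node. Each node $u$ has a *size* $|u|$ and *states* $0,\dots,|u|-1$. Each inner node carries an operation from the states of its children to its own states, sending zeros to zero. The *width* of the term is the largest size.

An assignment of states to the leaves, with finitely many nonzero values, is evaluated bottom-up. A subtree with no nonzero leaf evaluates to $0$.

Now let the states of each leaf code the subsets of $[r]=\{1,\dots,r\}$, with $0$ coding $\emptyset$. A *placement* is a partial map $\pi$ from $[r]$ to the leaves. It assigns to the leaf $x$ the state $\pi^{-1}(x)$.

The term *represents* $A\subseteq D$ if its leaves are the elements of $A$ and, for every total placement $\pi$, a fixed *output function* applied to the root state gives $\mathrm{tp}(\pi(1),\dots,\pi(r))$.

**Proposition 8.** There is $w$ such that every nonempty $A\subseteq D$ is represented by a term of width at most $w$ in which all inner nodes are binary. The term is finite if $A$ is.

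*Proof.* Call $B\subseteq A\setminus X$ a *base* of $X\subseteq A$ if tuples from $X$ with the same type over $B$ have the same type over $A\setminus X$. It suffices to check this for $r$-tuples.

For $Z$ as in Lemma 7, both $A\cap Z$ and $A\setminus Z$ have bases of size at most $\kappa=rk^2$. For the first, take one distinguishing tuple for each pair of types. For the second, take one realisation in $A\cap Z$ of each type. Let $n$ be given by Lemma 7 for $m=\kappa+1$.

Suppose $X$ has a base $B$ of size $n$, and apply Lemma 7 to $W=B$. Let $Z'$ be either $A\cap Z$ or $A\setminus Z$, and let $B'$ be a base of $Z'$ of size at most $\kappa$. We claim that $(B\cap Z')\cup B'$, which has size less than $n$, is a base of $X\cap Z'$.

Let $\bar x,\bar x'$ be tuples from $X\cap Z'$ with the same type over this set. Append the elements of $B\cap Z'$ to both. The resulting tuples from $Z'$ have the same type over $B'$, and hence over $A\setminus Z'$. So for any $\bar y$ from $X\setminus Z'$, the tuples $\bar x\bar y$ and $\bar x'\bar y$ have the same type over $B$, and hence over $A\setminus X$. This proves the claim.

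Fix an enumeration of $A$. Starting with $A$, whose base is empty, divide each part $X$ with at least two elements as follows.

- If $X$ has a base $B$ of size less than $n$, split off its first element $x$. Then $B\cup\{x\}$ is a base of $X\setminus\{x\}$, and $\{x\}$ has the empty base.
- Otherwise divide $X$ by $Z$ as above. Both parts have bases of size less than $n$, so neither equals $X$.

Every part has a base of size at most $n$, and every element becomes a leaf at finite depth.

Let the state of a placement into $X$ be its domain together with its type over $A\setminus X$, with state $0$ for the empty placement. The number of states is bounded. If $X$ is divided into $X_0$ and $X_1$, the state at $X$ is determined by the states at $X_0$ and $X_1$: exchange the two portions of the placement one at a time. This defines the operations. ∎

## 5. Monadic dependence yields a well-quasi-order

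Bounded width alone does not give a labelled wqo, as paths show. We use homogeneity to put terms into a normal form. All terms in this section are finite.

**Lemma 9.** Let $(\bar a_tc_t\bar b_t)_{t\in\mathbb N}$ be indiscernible over a finite set $P$ in $D$, where the $c_t$ are single elements. If $\bar a|\bar b$ splits $(\bar a_t\bar b_t)$, then $\bar ac|\bar b$ or $\bar a|c\bar b$ splits $(\bar a_tc_t\bar b_t)$.

*Proof.* Let $M\succ D$ be $\aleph_1$-saturated. Take limits along a nonprincipal ultrafilter on $\mathbb N$, and let $\bar ac\bar b$ realise $\lim_t\mathrm{tp}(\bar a_tc_t\bar b_t/M)$.

For subtuples $\bar x,\bar y$, the type $\mathrm{tp}(\bar x/M\bar y)$ is finitely satisfiable in $D$ if and only if
$$\lim_t\mathrm{tp}(\bar x_t\bar y_t/M)=\lim_s\lim_t\mathrm{tp}(\bar x_s\bar y_t/M).\tag{2}$$
Indeed, $M$ realises all types over $D$. So $\mathrm{tp}(\bar x/M)$ has a unique extension to $M\bar y$ that is finitely satisfiable in $D$ [4, §2.2], namely $\lim_s\mathrm{tp}(\bar x_s/M\bar y)$.

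By the splitting, the sequence $z_t=(\bar b_t,\bar a_{t+1})$ has the same type as $(\bar b_{2t+2},\bar a_{2t+3})_t$, so it is indiscernible. It follows that for each formula $\varphi$ over $M$, the truth value of $\varphi(\bar a_s,\bar b_t)$ is constant for all sufficiently large $s\le t$. Otherwise it would alternate along an indiscernible sequence of pairs $(z_{s-1},z_t)$. So (2) holds for $(\bar a,\bar b)$.

By Fact 4(c), (2) also holds for $(\bar x,\bar y)=(\bar ac,\bar b)$ or for $(\bar x,\bar y)=(\bar a,c\bar b)$.

Continue the sequence inside $M$ to a $P$-indiscernible sequence indexed by $\omega+\omega$. Let $F$ consist of $P$ and finitely many terms from each half. By (2), there are arbitrarily large $s<t<\omega$ such that $\bar x_s\bar y_t$ and $\bar x_t\bar y_t$ have the same type over $F$. By indiscernibility, one term can therefore be pulled apart without changing its type over $P$ and any earlier and later terms. Doing this to the terms one after another shows that $\bar x|\bar y$ is a splitting. ∎

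If $v$ is a proper descendant of $u$, the *context* $\gamma$ between them is the subterm at $u$ with the subterm at $v$ replaced by a hole. Under a placement $\pi$ into its leaves, it computes a map $\gamma[\pi]$ from the states of $v$ to those of $u$. We write $\mu(v,u)$ for the map computed when all its leaves have state $0$.

For a set $X$ of leaves, $\gamma{\restriction}X$ is obtained by deleting the other leaves, and all nodes left with neither a leaf nor the hole below them. Deleted arguments are replaced by $0$. Similarly, $\pi{\restriction}X$ is the portion of $\pi$ with values in $X$.

**Lemma 10 (stretching).** For every $w$ there is $L$ with the following property. Let a term of width at most $w$ represent $A\subseteq D$. Let $u_0,\dots,u_L$ be nodes of equal size, each a proper descendant of the previous one. Then there are $0<i<j<L$ and a partition $X\sqcup Y$ of the leaves of the context $\gamma$ between $u_i$ and $u_j$ such that replacing $\gamma$ by
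$$(\gamma{\restriction}X)\circ\mu(u_j,u_i)\circ(\gamma{\restriction}Y)$$
gives a term that still represents $A$.

*Proof.* The *behaviour* of a context is the set of all pairs $(\operatorname{dom}\pi,\gamma[\pi])$. There are boundedly many behaviours. By Ramsey's theorem, for large $L$ there is a long subsequence $v_0,\dots,v_n$ of the nodes such that all contexts between them have the same behaviour $\mathcal B$.

The set $\mathcal B$ is closed under composing pairs with disjoint domains. All these contexts compute the same map $\varepsilon$ under the empty placement, and $\varepsilon\varepsilon=\varepsilon$. Call the context between two consecutive $v_i$ a *block*.

*A congruence.* Call a leaf *outer* if it is not in the context between $v_1$ and $v_{n-1}$. A placement $\sigma$ into outer leaves determines a state $\beta_\sigma$ of $v_{n-1}$ and a map $\alpha_\sigma$ from states of $v_1$ to outputs. For $J\subseteq[r]$ and maps $f,g$ on states, write $f\equiv_Jg$ if
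$$\alpha_\sigma f(\beta_\sigma)=\alpha_\sigma g(\beta_\sigma)\quad\text{for every outer placement }\sigma\text{ with domain }[r]\setminus J.$$
Suppose $f\equiv_Jg$ and $(J',h)\in\mathcal B$, with $J'\cap J=\emptyset$. Then $hf\equiv_{J\cup J'}hg$ and $fh\equiv_{J\cup J'}gh$, because $h$ can be absorbed into the first or the last block.

*Windows.* A *window* is a context $\gamma$ made of $2r+3$ consecutive blocks between $v_2$ and $v_{n-2}$. Let $U$ be the set of leaves of its top $r+1$ blocks, and $V$ that of its bottom $r+1$ blocks. For a placement into the window, put $\langle\pi\rangle=\varepsilon\,\gamma[\pi]\,\varepsilon$.

Call a pair $(X,Y)$ of disjoint sets of leaves of the window *separable* if
$$\langle\pi\rangle\equiv_{\operatorname{dom}\pi}\langle\pi{\restriction}X\rangle\langle\pi{\restriction}Y\rangle\quad\text{for every placement }\pi\text{ into }X\cup Y.$$
Pairs with an empty side are separable. So is $(U,V)$, because the middle block then computes $\varepsilon$.

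Suppose some window has a separable partition $(X,Y)$ of all its leaves, with $X\supseteq U$ and $Y\supseteq V$. Any placement $\pi$ into the window misses one of its top $r+1$ blocks and one of its bottom $r+1$ blocks. Let $\pi'$ be the portion of $\pi$ between these two blocks. Then
$$\gamma[\pi]=h\,\langle\pi'\rangle\,h',\qquad\gamma[\pi{\restriction}X]\,\varepsilon\,\gamma[\pi{\restriction}Y]=h\,\langle\pi'{\restriction}X\rangle\langle\pi'{\restriction}Y\rangle\,h'.$$
Here $h$ and $h'$ are computed by the blocks above and below the two missed blocks, and are identities if there are none. By the congruence, the replacement preserves all outputs, as required.

*Such a window exists.* Suppose not. In each window, start from $(U,V)$ and add leaves one at a time to either side, keeping the pair separable. We get stuck at some pair $(X,Y)$ and leaf $c$.

The two failures are witnessed by two placements. Let $\bar a$ and $\bar b$ list the leaves of $X$ and $Y$ that they use, at most $2r$ in all. Then $(\bar a,\bar b)$ is separable, while $(\bar ac,\bar b)$ and $(\bar a,c\bar b)$ are not.

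Choose many disjoint windows, listed from top to bottom. By the pigeonhole principle, assume that their witnesses $\bar a_tc_t\bar b_t$, for $1\le t\le m$, have the same lengths, and that corresponding placements into them give the same maps $\langle\pi\rangle$. Choose a set $P$ of outer leaves, of bounded size, such that every triple $(\operatorname{dom}\sigma,\alpha_\sigma,\beta_\sigma)$ is attained by a placement into $P$.

An $r$-tuple from $P$ and the witnesses has type
$$\alpha_\sigma\langle\pi_1\rangle\cdots\langle\pi_m\rangle(\beta_\sigma),$$
where $\sigma$ is its portion in $P$ and $\pi_t$ its portion in window $t$. Empty factors are absorbed by their neighbours. So the sequence of witnesses is indiscernible over $P$.

Moreover, for disjoint subtuples $\bar x,\bar y$, the partition $\bar x|\bar y$ splits $(\bar x_t\bar y_t)$ if and only if $(\bar x,\bar y)$ is separable. For "if", use the congruence on one factor at a time. For "only if", use the choice of $P$.

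If no $L$ worked, we would obtain arbitrarily long such sequences, with $|P|$ and the tuple lengths bounded. Compactness would give an infinite one, contradicting Lemma 9. ∎

Call a term *$n$-linked* if its inner nodes can be given priorities in an $n$-element linear order so that the following holds. Whenever $v$ is a proper descendant of $u$ with the same priority, and no node between them has smaller priority, we have $|u|=|v|$ and $\mu(v,u)=\mathrm{id}$.

**Lemma 11.** There are $w$ and $n$ such that every nonempty finite $A\subseteq D$ is represented by an $n$-linked term of width at most $w$.

*Proof.* Take $w$ from Proposition 8 and $L$ from Lemma 10. A *$p$-chain* of length $l$ is a descending sequence $u_0,\dots,u_l$ of nodes of size $p$, with no node of smaller size between them, such that no $\mu(u_{i+1},u_i)$ is a bijection. We eliminate the $p$-chains of length $L$ for $p=w,w-1,\dots,1$ in turn.

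Apply Lemma 10 to such a chain. The inserted map $\mu(u_j,u_i)$ is not surjective. Implement it by two unary nodes: a lower one of size less than $p$, whose states are its image, and an upper one of size $p$.

This creates no $q$-chain of length $L$ for $q>p$. Such a chain passes through no node of size at most $p$, so it would be a copy of an old chain.

For termination, consider the connected components formed by the nodes of size at least $p$. Give each component the pair
$$(\text{number of leaves below its top},\ \text{number of its nodes}),$$
ordered lexicographically. A step has the following effect.

- The component $C$ containing the chain is replaced by two components. The upper one lacks $u_L$ and the lower one lacks $u_0$, so both have smaller pairs than $C$.
- Every other component inside $\gamma$ is replaced by at most two copies. These have fewer leaves below them than $C$, since they miss the leaves below $u_j$.
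- All other pairs are unchanged.

So the multiset of pairs decreases in the multiset order, which is well-founded [7].

In the final term, give an inner node $u$ the priority $(|u|,c(u))$, ordered lexicographically. Here $c(u)<L$ is the greatest length of a $|u|$-chain whose lowest node is $u$. Suppose $v$ is below $u$, with the same priority and no smaller priority between them. Then $\mu(v,u)$ is a bijection, since otherwise $c(v)>c(u)$.

Working downwards, rename the states of each such $v$ so that its map to the nearest such $u$ is the identity. This fixes $0$ and makes the term $wL$-linked. ∎

Now allow leaves of any size at most $w$, with labels in a wqo $\Lambda$. Write $\tau\preceq\tau'$ if the roots have equal size and there is an injection from the leaves of $\tau$ to those of $\tau'$ such that:

- it preserves sizes and weakly increases labels;
- every assignment of states to the leaves of $\tau$ gives the same root state as its image in $\tau'$, extended by zeros.

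This quasi-order is preserved by applying a common operation. It is also preserved by substitution, when leaves are labelled by terms of the matching root size, ordered by $\preceq$. Both facts hold because operations send zeros to zero.

**Lemma 12.** For all $w,n$ and every wqo $\Lambda$, the relation $\preceq$ is a wqo on the $\Lambda$-labelled $n$-linked terms of width at most $w$.

*Proof.* We use induction on $n$, for all $\Lambda$ at once. For $n=0$, terms are single leaves.

Let $n>0$, and regard terms as equipped with priorities. Call a term *low* if its root is an inner node with the least of the $n$ priorities. If $\rho$ is a low subterm of a low term $\tau$, then $\rho\preceq\tau$, because the map between their roots is the identity.

Suppose there is a *bad* sequence $\tau_0,\tau_1,\dots$ of low terms, that is, one with no $\tau_i\preceq\tau_j$ for $i<j$. Choose each term in turn with as few nodes as possible. Let $\mathcal S$ be the set of proper low subterms of the $\tau_i$.

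Then $\mathcal S$ is a wqo. Otherwise it contains a bad sequence $\rho_0,\rho_1,\dots$, with $\rho_j$ a subterm of $\tau_{i_j}$. After dropping an initial segment, we have $i_0\le i_j$ for all $j$. Then $\tau_0,\dots,\tau_{i_0-1},\rho_0,\rho_1,\dots$ is bad, contrary to minimality.

Cut each immediate subterm of $\tau_i$ at its topmost nodes of least priority. It becomes an $(n-1)$-linked term with labels in the wqo $\Lambda\sqcup\mathcal S$. By induction, these terms form a wqo. There are finitely many root operations, and finite products of wqos are wqos. Hence $\tau_i\preceq\tau_j$ for some $i<j$, a contradiction.

So the low terms form a wqo. Cut an arbitrary term in the same way, and apply the induction hypothesis once more. ∎

**Proof of Theorem 2.** For (1)⇒(2), represent a sequence of nonempty labelled substructures by the terms of Lemma 11. Pass to a subsequence with a common output function. By Lemma 12, some term is $\preceq$ a later one. The injection of leaves preserves the types of $r$-tuples, so it is an embedding.

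The implication (2)⇒(3) is trivial, and (4)⇒(1) is Proposition 6.

For (3)⇒(4), suppose $\psi$ defines a ray. Let $F_n$ consist of $e_0,\dots,e_n$ and witnesses for $\psi(e_i,e_{i+1})$, for $i<n$. Label it with its colours and with marks on $e_0$ and $e_n$. A label-preserving embedding $F_n\to F_m$ fixes $e_0$, and hence $e_1,\dots,e_n$. So $n=m$, and the $F_n$ form an infinite antichain.

The growth bound follows by counting the terms in Proposition 8.

Finally, let $G$ be a minimal finite structure that does not embed in $D$, with more than $r$ elements. Choose distinct $x_0,\dots,x_r\in G$. By homogeneity, there are embeddings $g_i\colon G\setminus\{x_i\}\to D$ that agree outside $\{x_0,\dots,x_r\}$. Let $A_G$ be the union of their images, with $y$ labelled by $\{(i,j):y=g_i(x_j)\}$.

A label-preserving embedding $A_G\to A_{G'}$ induces a map $G\to G'$ that is an embedding on every $G\setminus\{x_i\}$. Each $r$-tuple misses some $x_i$, so this map is an embedding. By minimality, $G\cong G'$. By (3), there are only finitely many such $G$ up to isomorphism. ∎

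## 6. Decidability

By Theorem 2, there is a universal sentence $\Phi_D$ whose countable models are exactly the structures embeddable in $D$. In particular, no effectiveness assumption on $D$ is needed.

**Lemma 13.** It is decidable whether a first-order sentence holds in some coloured substructure of $D$.

*Proof.* Terms of width at most $w$ with coloured leaves can be coded as labellings of the infinite binary tree. For each of the finitely many output functions, such a term defines a countable structure on its leaves by monadic second-order formulas. By Proposition 8, every coloured substructure arises in this way. Translate the conjunction of the given sentence and $\Phi_D$ into a sentence about the tree, and apply Rabin's theorem [18]. ∎

The next lemma adds auxiliary relations of any arity.

**Lemma 14.** The following problem is decidable. The input consists of a universal sentence $\Phi$ over the signature of $D$ and some colours, an existential sentence $\psi_0$, and existential formulas $\psi_1,\dots,\psi_k$. The $\psi_i$ may also contain new relation symbols $S_1,\dots,S_k$, but only positively. The question is whether some coloured substructure of $D$, with some relations $S_i$, satisfies
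$$\Phi\wedge\psi_0\wedge\bigwedge_{i=1}^k\forall\bar x\,\big(S_i(\bar x)\to\psi_i(\bar x)\big).\tag{3}$$

*Proof.* Negative instances are recursively enumerable, by the completeness theorem applied to (3) together with $\Phi_D$. We show that positive instances are too.

For $i\ge1$, put $\psi_i^0=\top$. Obtain $\psi_i^{j+1}$ from $\psi_i$ by substituting $\psi_l^j$ for each $S_l$. These formulas are existential, contain no $S_l$, and define decreasing relations as $j$ grows. Put
$$\chi_j=\Phi\wedge\psi_0[S_l:=\psi^j_l]\wedge\bigwedge_{i=1}^k\forall\bar x\,(\psi_i^j\to\psi_i^{j+1}).$$
A coloured substructure satisfying $\chi_j$ gives a solution of (3), with $S_i$ defined by $\psi_i^j$. By Lemma 13, it suffices to show that if (3) has a solution, then some $\chi_j$ holds in a coloured substructure.

Extend the coloured substructure of a solution to a countable existentially closed model $A$ of the universal sentence $\Phi\wedge\Phi_D$ [11, §8.2]. Then $A$ embeds in $D$, and the old relations $S_i$ still satisfy (3) in $A$. By induction, $S_i$ is contained in the relation defined by $\psi_i^j$. So the first two conjuncts of every $\chi_j$ hold in $A$.

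Suppose no $\chi_j$ holds. Then for some $i$ and infinitely many $j$, a tuple $\bar a_j$ satisfies $\psi_i^j\wedge\neg\psi_i^{j+1}$. By existential closedness and compactness, there is a finite $F_j\subseteq A$ containing $\bar a_j$ whose diagram, together with $\Phi\wedge\Phi_D$, implies $\neg\psi_i^{j+1}(\bar a_j)$.

By Theorem 2, for some $j<j'$ there is a colour-preserving embedding $F_j\to F_{j'}$ sending $\bar a_j$ to $\bar a_{j'}$. Hence $\bar a_{j'}$ falsifies $\psi_i^{j+1}$. But it satisfies the stronger formula $\psi_i^{j'}$, a contradiction. ∎

**Proof of Theorem 1, decidability.** Write the ontology as $\top\sqsubseteq C_0$, using only $\neg$, $\sqcap$ and the two kinds of existential restriction. Assume that a nominal occurs. By trying all identifications, assume that distinct individual names denote distinct individuals.

A *profile* consists of a set of features, declared defined, and a set of subconcepts of $C_0$. The latter set contains $C_0$, respects $\neg$ and $\sqcap$, and contains at most one nominal. A *point* is a profile together with a value in $D$ for each feature. Values of undefined features are ignored. A point is *anonymous* if its profile contains no nominal.

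Let $e$ be a point and $H$ a set of pairs $(R,e')$, each describing an $R$-neighbour of $e$. Every existential restriction occurring in $C_0$ can be evaluated at $(e,H)$, and its truth is monotone in $H$. Call $(e,H)$ *safe* if all restrictions true there belong to the profile of $e$. Call it *exact* if they are precisely the restrictions in that profile. Call $H$ *small* if its size is at most the length of $C_0$.

A *certificate* consists of:

- for each name $a$, a point $e_a$ whose profile contains $\{a\}$, and a set $H_a$ of pairs;
- a set $S$ of triples $(e,R,e')$ with $e'$ anonymous.

A pair $(R,e')$ is *admissible for $e$* if $(e,R,e')\in S$, or if $e'=e_b$ and $(R^-,e)\in H_b$ for some name $b$. A certificate must satisfy three conditions.

1. Each $(e_a,H_a)$ is safe.
2. For each $a$, some small $H\subseteq H_a$ of pairs admissible for $e_a$ makes $(e_a,H)$ exact.
3. For each $(e,R,e')\in S$, some small set $H$ of pairs admissible for $e'$ makes $(e',H\cup\{(R^-,e)\})$ exact.

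A model gives a certificate. Let $H_a$ describe all neighbours of $a$, and let $S$ describe all edges to anonymous individuals. For each $H$, choose witnesses of the true restrictions.

Conversely, a certificate gives a model. Start with the named individuals, and give each individual the neighbours supplied by condition 2 or 3. Create a fresh individual for each anonymous point, and link to the existing individual for each named point. An anonymous individual then has exactly the neighbours listed in condition 3. The neighbour set of $a$ lies between an exact set and the safe set $H_a$, so it is exact. By induction on concepts, every individual satisfies precisely the subconcepts in its profile.

It remains to express the existence of a certificate in the form (3). Guess the profiles of the $e_a$. Also guess the sets $\Pi_{a,R}$ of profiles that occur with $R$ in $H_a$. There are finitely many guesses.

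Use singleton colours for the values of the $e_a$. Use a colour $X_{a,R,f}$ for the defined $f$-values of the points that occur with $R$ in $H_a$. We may enlarge $H_a$ to
$$\{(R,e):\text{the profile of }e\text{ is in }\Pi_{a,R},\text{ and each defined }f\text{-value of }e\text{ is in }X_{a,R,f}\}.$$
This preserves conditions 1–3 and makes membership in $H_a$ quantifier-free.

Condition 1 is now ensured by two requirements, both satisfied by the data extracted from a certificate.

- If a subconcept $\exists R.C$ is absent from the profile of $e_a$, then no profile in $\Pi_{a,R}$ contains $C$.
- If a CD-restriction is absent from that profile, then no tuple from the corresponding colours satisfies its constraint.

The first is a check on the guess, and the second is a universal sentence. Split $S$ into one relation on values for each choice of two profiles and a role. Conditions 2 and 3 then give existential formulas positive in these relations. Lemma 14 applies. ∎

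## 7. Undecidability

For features $g,g'$ and a role $R$, abbreviate
$$[g=g']:=\exists x{:}g,\,y{:}g'.\,x=y,\qquad[g=R\,g']:=\forall x{:}g,\,y{:}Rg'.\,x=y,$$
and define $[g\ne R\,g']$ like the second. The axiom $\top\sqsubseteq[g=g]$ makes $g$ total. We add it for every feature below except the features $f_X$.

A *counter gadget* is an ontology $\mathcal O_0$ with concepts $\mathrm{Zero}(g)$ and $\mathrm{Succ}(g,g')$, for fresh features $g,g'$, that has two properties.

**Soundness.** Every model of $\mathcal O_0$ has a finite or infinite sequence of distinct values $v_0,v_1,\dots$ such that, at every individual:

- $\mathrm{Zero}(g)$ implies $g=v_0$;
- $g=v_n$ and $\mathrm{Succ}(g,g')$ imply $g'=v_{n+1}$;
- $g=v_n$ and $\mathrm{Succ}(g',g)$ imply $n>0$ and $g'=v_{n-1}$.

**Completeness.** Some infinite model of $\mathcal O_0$ has distinct values $(v_n)_{n\in\mathbb N}$ with the following property. However the fresh features are given values among them, the auxiliary roles can be interpreted so that $\mathrm{Zero}(g)$ holds wherever $g=v_0$, and $\mathrm{Succ}(g,g')$ holds wherever $(g,g')=(v_n,v_{n+1})$ for some $n$.

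A counter gadget makes consistency undecidable. Given a two-counter machine, use its states as concept names. Take features $c_1,c_2,c_1',c_2'$, a role $\mathit{next}$ and a name $o$. Add to $\mathcal O_0$ the axioms
$$\{o\}\sqsubseteq q_{\rm start}\sqcap\mathrm{Zero}(c_1)\sqcap\mathrm{Zero}(c_2),\qquad\top\sqsubseteq[c_i'=\mathit{next}\;c_i],\qquad q_{\rm halt}\sqsubseteq\bot.$$
Encode an increment of the first counter by
$$q\sqsubseteq[c_2=c_2']\sqcap\mathrm{Succ}(c_1,c_1')\sqcap\exists\mathit{next}.q'.$$
Encode a zero test with decrement by
$$q\sqsubseteq[c_2=c_2']\sqcap\Big(\big(\mathrm{Zero}(c_1)\sqcap\mathrm{Zero}(c_1')\sqcap\exists\mathit{next}.q'\big)\sqcup\big(\mathrm{Succ}(c_1',c_1)\sqcap\exists\mathit{next}.q''\big)\Big).$$
Treat the second counter symmetrically. By soundness, every model follows the run of the machine. By completeness, an infinite run gives a model. So the ontology is consistent exactly when the machine does not halt, which is undecidable [12].

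**Proof of Theorem 1, undecidability.** By Proposition 6, an existential formula $\psi$ defines a ray $(e_n)$ in a coloured substructure $A$. We may assume that the colours partition $A$ and that $Z=\{e_0\}$ is a colour. Write $\psi(x,y)$ as a finite disjunction of formulas
$$\exists\bar z\,\Big(X(x)\wedge Y(y)\wedge\bigwedge_iX_i(z_i)\wedge\Theta(x,y,\bar z)\Big),$$
where $\Theta$ is quantifier-free and contains no colours.

Take a partial feature $f_X$ for each colour $X$, and read $X$ in any interpretation as the range of $f_X$. Put $\top\sqsubseteq\exists u^-.\{o\}$ in $\mathcal O_0$. At $o$, the path $uf_X$ then ranges over all of $X$. So a universal CD-restriction at $o$ expresses any sentence of the form $\forall x_1{\in}X_1\cdots\forall x_k{\in}X_k\,\Theta'$.

Colours occur only positively in $\psi$. Hence finitely many such sentences say that $\psi$ is a partial injection, that $Z$ has at most one element, and that the range of $\psi$ avoids $Z$. Add them to $\mathcal O_0$.

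With a new role $s$, let $\mathrm{Zero}(g)$ be $\exists x{:}g,\,x'{:}sf_Z.\,x=x'$. Let $\mathrm{Succ}(g,g')$ be the disjunction, over the disjuncts of $\psi$, of
$$\exists x{:}g,\ y{:}g',\ x'{:}sf_X,\ y'{:}sf_Y,\ (z_i{:}sf_{X_i})_i.\ \ x=x'\wedge y=y'\wedge\Theta.$$
Soundness holds with $(v_n)$ the $\psi$-orbit of the element of $Z$. For completeness, take $A$ as the set of individuals, let $u$ and $s$ be the full relation, and let $f_X$ be the identity on $X$. ∎

**Proof of Theorem 3.** Let $s$ be a functional role. Define
$$\mathrm{Zero}(g):=\exists u.\{o\}\sqcap[g=u\,\mathit{id}],\qquad\mathrm{Succ}(g,g'):=\exists l.N\sqcap[g=l\,\mathit{id}]\sqcap[g'=l\,\mathit{nx}],$$
with a separate role $l$ for each pair $(g,g')$. Members of $N$ are numerals. Each stores its own identifier $\mathit{id}$, the next one $\mathit{nx}$ and the previous one $\mathit{pr}$. Members of $W$ check that identifiers are not reused. The ontology $\mathcal O_0$ is
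$$\begin{aligned}
\{o\}&\sqsubseteq N,\\
N&\sqsubseteq\exists s.(N\sqcap\neg\{o\})\sqcap[\mathit{nx}=s\,\mathit{id}]\sqcap[\mathit{id}=s\,\mathit{pr}],\\
N\sqcap\neg\{o\}&\sqsubseteq\exists s^-.N\sqcap\exists u.\{o\}\sqcap[\mathit{id}\ne u\,\mathit{id}],\\
N\sqcap\neg\{o\}&\sqsubseteq\exists w.(W\sqcap\mathrm{Zero}(h))\sqcap[\mathit{id}=w\,a]\sqcap[\mathit{pr}=w\,b],\\
W&\sqsubseteq\mathrm{Succ}(h,h')\sqcap(\neg[a=h']\sqcup[b=h]),\\
W&\sqsubseteq\exists w.W\sqcap[a=w\,a]\sqcap[b=w\,b]\sqcap[h'=w\,h].
\end{aligned}$$

In any model, put $x_0=o$, $x_{n+1}=s(x_n)$ and $v_n=\mathit{id}(x_n)$. We show by induction that *$x_n$ is the only member of $N$ with identifier $v_n$*. For $n=0$ this is the third axiom.

Assume it for all indices up to $n$, and let $y\in N$ have identifier $v_{n+1}$. Then $y\neq o$, since $x_{n+1}\neq o$ gives $v_{n+1}\ne v_0$. So $y$ starts a $w$-path $y_0,y_1,\dots$ in $W$, along which $a=v_{n+1}$ and $b=\mathit{pr}(y)$.

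At $y_0$ we have $h=v_0$. If $h=v_m$ at $y_m$, with $m\le n$, then its $l$-neighbour in $N$ is $x_m$, so $h'=v_{m+1}$. Hence at $y_n$ we have $h=v_n$ and $h'=v_{n+1}=a$. The fifth axiom gives $\mathit{pr}(y)=v_n$.

Now $y$ has an $s$-predecessor in $N$, whose identifier is $\mathit{pr}(y)=v_n$. That predecessor is $x_n$. By functionality, $y=x_{n+1}$. This completes the induction.

The $v_n$ are distinct. If $v_n=v_m$ with $n<m$, then $x_n=x_m$. This is impossible for $n=0$, and for $n>0$ it gives $v_{n-1}=v_{m-1}$ through $\mathit{pr}$.

The first two clauses of soundness follow at once. For the third, suppose a member of $N$ has $\mathit{nx}=v_n$. Its $s$-successor is then $x_n$ and differs from $o$. So $n>0$, and the identifier of that member is $\mathit{pr}(x_n)=v_{n-1}$.

For completeness, choose distinct $v_n\in D$. Take an $s$-chain of numerals $x_n$ with identifiers $v_n$. For each $n\ge1$, attach to $x_n$ a $w$-path whose $m$-th member has $(a,b,h,h')=(v_n,v_{n-1},v_m,v_{m+1})$. Let $u$ link every individual to $o=x_0$. Let the role $l$ for $(g,g')$ link an individual with $(g,g')=(v_m,v_{m+1})$ to $x_m$. All unspecified values are arbitrary. ∎

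## 8. The standard domains

Linear orders are monadically dependent [20, Appendix A]. So $\mathcal{ALCOI}(D)$ is decidable for $(\mathbb Q,<,=)$ and for its reduct with equality alone.

Decidability also holds for $(\mathbb Q,<,=,(=_q)_{q\in\mathbb Q})$, a domain considered in [6]. Replace the constants $q_1<\dots<q_n$ of an ontology by total features $k_1<\dots<k_n$. Make these globally constant by $\top\sqsubseteq\exists u.\{o\}\sqcap[k_i=u\,k_i]$, with $u$ and $o$ fresh. An automorphism of $(\mathbb Q,<)$ moves their values to $q_1,\dots,q_n$.

The two original ω-admissible domains of [14] are on the undecidable side. In Allen's algebra, *meets* defines a ray on the intervals $[n,n+1]$. In RCC8, take regions $e_n$ such that $e_n$ is a tangential proper part of $e_{n+1}$ and a non-tangential proper part of $e_m$ for $m\ge n+2$. Then *tangential proper part* defines a ray. These two results parallel the undecidability of the modal logics of topological relations [10].
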